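\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Loop-erased partitioning and excluded minors]{Loop-erased partitioning of a graph:\\ metastability under an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop-erased partitioning divides a weighted graph into the trees of a random spanning forest, sampled by Wilson's algorithm with killing rate $q$. It was proposed as a way to find the regions that trap the random walk on time scale $1/q$. On large complete graphs it breaks such regions into dust. We prove that complete graphs are the only obstruction. If the graph has no $\cK_h$ minor, then for all weights and all $q,t>0$, the stationary walk lies in different blocks at times $0$ and $t$ with probability at most $C(qt)^c$. The constants depend on $h$ alone, and $c=1/7$ for planar graphs. Conversely, a family of graphs that excludes no minor admits no non-trivial bound in terms of $qt$ that is uniform in the weights. Under an excluded minor it follows that the blocks are local equilibria, that the two-point potential is comparable to a diffusion distance, and that communities are detected whenever $q$ lies well between their exit rate and their spectral gap. We also show that on any planar network, loop-erasure of a stationary walk with $J$ jumps on average leaves at most $J^{6/7}$ of them on average.
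\end{abstract}

\maketitle

\section{Intro: loop-erased blocks and metastable regions}\label{intro}

A \emph{network} is a triple $H=(V,w,m)$. Here $V$ is a finite set, $w(x,y)=w(y,x)\ge0$ are conductances with $w(x,x)=0$, and $m(x)>0$ are masses. The graph of $H$ has as edges the pairs $e=xy$ with $w_e:=w(x,y)>0$, and it need not be connected. We set
\[
d(x)=\sum_y w(x,y),\qquad W=\sum_e w_e,\qquad M=m(V),\qquad \pi=m/M,\qquad Lf(x)=\sum_y w(x,y)\big(f(x)-f(y)\big).
\]
The random walk $X$ on $H$ jumps from $x$ to $y$ at rate $w(x,y)/m(x)$. Its generator is $\cL=-m^{-1}L$ and its semigroup $P_t$ is reversible with respect to $\pi$. Every finite reversible Markov chain arises in this way.

\begin{definition}[{\bf Loop-erased partitioning and its potential}]
For $q>0$, let $F_q$ be the random spanning forest with law
\begin{equation}\label{law}
\P(F_q=F)\ \propto\ \prod_{e\in F}w_e\prod_{B\in\Pi(F)}q\,m(B),
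\end{equation}
where $\Pi(F)$ is the partition of $V$ into the trees of $F$. The \emph{loop-erased partitioning} (LEP) is $\Pi_q=\Pi(F_q)$. With $B_q(x)$ the block of $x$, the \emph{LEP-potential} is
\[
U_q(x,y)=\P\big(B_q(x)\ne B_q(y)\big).
\]
\end{definition}

For $m\equiv1$ these are the objects studied by Avena, Gaudilli\`ere, Milanesi and Quattropani \cite{AGMQ}. The factor $m(B)$ then counts the possible roots of the tree on $B$. The potential $U_q$ satisfies the triangle inequality.

\subsection{Sampling algorithm and electrical identities}
We collect the standard facts that will be used; see \cite{Wil}, \cite[Ch.~2 and 4]{LP} and \cite{AG}. Write $\pi_B=\pi(\cdot\mid B)$, and root each tree $B$ of $F_q$ at an independent vertex of law $\pi_B$. The \emph{extended network} has an extra vertex $\dagger$, joined to each $x$ with conductance $qm(x)$. Attaching the roots to $\dagger$ turns $F_q$ into the weighted random spanning tree of the extended network. Let $\tau_q$ be an independent exponential time of rate $q$, and put
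\[
G_q=(L+qm)^{-1},\qquad K_q(x,y)=\P_x(X_{\tau_q}=y)=G_q(x,y)\,qm(y).
\]
By Wilson's algorithm, the path $\Gamma_x$ from $x$ to its root is distributed as the loop-erasure of $X[0,\tau_q]$ started at $x$. Moreover,
\begin{align}
K_q(x,y)&=\E\big[\pi_{B_q(x)}(y)\big],\label{root}\\
U_q(x,y)&=\P\big(X'[0,\tau'_q]\cap\Gamma_x=\emptyset\big),\label{avoid}
\end{align}
where $X'$ is an independent walk from $y$ with its own killing time $\tau_q'$. For an edge $e=ab$ and $\chi_e=\ind_a-\ind_b$, Kirchhoff's formula reads
\begin{equation}\label{kirch}
\P(e\in F_q)=w_eR_q(e),\qquad R_q(e):=\langle\chi_e,G_q\chi_e\rangle .
\end{equation}
The quantity $R_q(e)$ is the effective resistance between $a$ and $b$ in the extended network, and it is non-increasing in $q$.

The \emph{contraction} $H/e$ identifies $a$ with $b$, adds their masses, adds up parallel conductances and discards the loop. By \eqref{law}, conditionally on $e\in F_q$, the partition $\Pi_q$ is the LEP of $H/e$.

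\subsection{Do the blocks trap the walk?}
The motivation given in \cite{AGMQ} is that the blocks of $\Pi_q$ should be the metastable regions of the walk on time scale $1/q$. That paper raises the question of how strong and how stable this feature is.

One half of the picture holds on every network. By \eqref{root}, if the walk from $x$ is likely to be in a set $A$ at time $\tau_q$, then most of the mass of $B_q(x)$ lies in $A$. So the blocks are never too large. The difficulty is to show that they are not too small, and the following quantities measure this.

\begin{definition}[{\bf Escape probabilities}]
For $q,t,Q>0$, let
\[
\Phi(q,t)=\sum_{x,y}\pi(x)P_t(x,y)U_q(x,y),\qquad
\hPhi(q,Q)=\sum_{x,y}\pi(x)K_Q(x,y)U_q(x,y).
\]
Thus $\Phi(q,t)$ is the probability that a stationary walk, independent of $\Pi_q$, is in different blocks at times $0$ and $t$.
\end{definition}

For any stochastic kernel $P$ we have
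\begin{equation}\label{quad}
\sum_{x,y}\pi(x)P(x,y)U_q(x,y)=\E\sum_{B\in\Pi_q}\langle\ind_B,(I-P)\ind_B\rangle_\pi .
\end{equation}
Since $\frac{u}{1+u}\le1-e^{-u}\le\frac{2u}{1+u}$ for $u\ge0$, the spectral theorem gives
\begin{equation}\label{equiv}
\hPhi(q,1/t)\le\Phi(q,t)\le2\,\hPhi(q,1/t).
\end{equation}

The heuristic predicts that $\Phi(q,t)$ is small whenever $qt$ is small. This is false in general. On the complete graph $\cK_n$ with unit weights the walk mixes in time $1/n$, yet $U_q\to1$ as soon as $q\gg\sqrt n$ \cite[Thm.~1]{AGMQ}. Bounded degree is not enough either, because in $\Z^5$ the uniform spanning forest separates two neighbours with positive probability \cite{Pem}. We determine the families of graphs on which the prediction holds uniformly over all weights and all time scales. They are exactly the families that exclude a minor.

\subsection{Related literature}
The potential $U_q$ was computed in \cite{AGMQ} for the complete graph and for a dense model with two communities. Avena, Driessen and Koperberg \cite{ADK} studied its monotonicity in $q$, and its behaviour on trees and other very sparse examples. Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM} proposed the measures $\pi_B$, $B\in\Pi_q$, as a non-asymptotic notion of local equilibrium. They bounded the error in the associated intertwining equation in terms of the mean length of loop-erased walks.

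On a general network, Lyons, Peres and Schramm \cite{LPS} compare the probability that a walk meets a loop-erased walk with the probability that two walks meet. For planar graphs there are qualitative results in infinite volume: recurrence of bounded-degree local limits \cite{BS}, connectivity of the wired forest on such limits \cite{AHNR}, and the equivalence of the Liouville and intersection properties \cite{BCG}. These do not give a bound that is uniform in the weights or in the time scale. The growth exponent of loop-erased walk on $\Z^2$ is due to Kenyon \cite{Ken}. Cai \cite{Cai} recently used the forests $F_q$ to prove lower bounds on loop-erased lengths, whereas ours is an upper bound. Other, purpose-built partitions of minor-free graphs are well known \cite{KPR,KSS}, and they have been used to control reversible chains \cite{DLP}.

Several ideas below have antecedents. Contracting a constant fraction of the edge weight of a minor-free graph, again and again, is the method of \cite{CHW,LR}. Revealing the edges of a random set at exponential times is one of the localization schemes of \cite{CE}. Li and Schild \cite{LS} used the martingale formed by the inverse Laplacian under random contractions and deletions. Bounding total variation gradients by an entropy follows \cite{BDKY}. The structural input is the bound of \cite{HOQRS} on weak colouring numbers.

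\subsection{Paper overview}
Section~\ref{results} contains the statements. Theorem~\ref{edge} bounds the potential between neighbours and is proved in Section~\ref{proofedge}. Our main result, Theorem~\ref{main}, covers all time scales and is proved in Section~\ref{proofmain}. The converse, Theorem~\ref{converse}, and the corollaries are proved in Section~\ref{proofrest}.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the standard scalar product and $\langle\cdot,\cdot\rangle_\pi$ for that of $\ell^2(\pi)$. Functions on $V$ are also viewed as diagonal matrices. The \emph{diffusion distance} at rate $q$ is
\[
D_q(x,y)=\|K_q(x,\cdot)-K_q(y,\cdot)\|_{\TV}.
\]
For $e=ab$ we abbreviate $U_q(a,b)$ and $D_q(a,b)$ to $U_q(e)$ and $D_q(e)$.

Throughout, $h\ge4$ is an integer, and a network is \emph{$\cK_h$-minor-free} if its graph is. This class is closed under deleting and contracting edges. Let $\rho$ be the least integer such that every simple $\cK_h$-minor-free graph has at most $\rho$ times as many edges as vertices, and set
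\[
c=\frac1{2\rho+1}.
\]
One has $\rho=O(h\sqrt{\log h})$ \cite{Kos,Tho}. For $h=5$, which covers all planar graphs, $\rho=3$ and $c=1/7$.

\section{Results: confinement and detectability under an excluded minor}\label{results}

We begin with the shortest time scale, that of a single jump. Let $|\Gamma_x|$ be the number of edges of $\Gamma_x$.

\begin{theorem}\label{edge}{\bf (LEP-potential between neighbours)}
Let $H$ be a $\cK_h$-minor-free network with $W>0$, and let $q>0$. Let $J=2W/(qM)$ be the mean number of jumps of the stationary walk before time $\tau_q$. Then
\begin{equation}\label{edgebound}
\frac1W\sum_ew_eU_q(e)\le J^{-c}\qquad\text{and}\qquad\sum_x\pi(x)\,\E|\Gamma_x|\le J^{1-c}.
\end{equation}
\end{theorem}

For instance, take a planar graph without isolated vertices, with unit conductances and $m=d$. Then the LEP cuts on average at most a fraction $q^{1/7}$ of the edges, whatever the degrees.

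Theorem~\ref{edge} does not yet say that the blocks trap the walk. A union bound over the jumps only gives $\Phi(q,t)\le qt\,J^{1-c}$, and $J$ can be arbitrarily large. The next theorem removes the dependence on $J$ and keeps the same exponent.

\begin{theorem}\label{main}{\bf (Confinement on all time scales)}
There is $C=C(h)$ such that, for every $\cK_h$-minor-free network and all $q,t>0$,
\begin{equation}\label{mainbound}
\Phi(q,t)\le C\,(qt)^c .
\end{equation}
\end{theorem}

Nothing is assumed about the size, degrees, conductances, masses or spectrum of the network. The single assumption that remains cannot be weakened.

\begin{theorem}\label{converse}{\bf (An excluded minor is necessary)}
Let $\mathcal G$ be a family of finite connected graphs such that every complete graph is a minor of some member of $\mathcal G$. For every $\delta>0$ there are a network whose graph belongs to $\mathcal G$, and $q,t>0$, such that
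\[
qt\le\delta\qquad\text{and}\qquad\Phi(q,t)\ge1-\delta .
\]
\end{theorem}

\begin{remark}{\bf (What is not claimed)}
We do not claim that the exponent $c$ is optimal. The growth exponent $5/4$ of \cite{Ken} suggests the value $3/8$ on square grids, and we do not know whether $c$ can be taken independent of $h$. The average over the starting point is needed. In a binary tree of depth much larger than $1/q$, walks from the two children of the root stay in disjoint subtrees with probability bounded away from zero. Finally, Theorem~\ref{converse} is about uniformity in the weights. It does not rule out a bound like \eqref{mainbound} for particular weights, such as unit weights on boxes of $\Z^3$.
\end{remark}

In the corollaries, $C$ is the constant of Theorem~\ref{main}. The first one says that the blocks are metastable at exactly the scale $1/q$. They are almost invariant on shorter time scales, and the position inside a block is forgotten on longer ones.

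\begin{corollary}\label{local}{\bf (Blocks are local equilibria)}
On a $\cK_h$-minor-free network, for all $q,q',t>0$,
\begin{align}
\E\sum_{B\in\Pi_q}\pi(B)\,\|\pi_BP_t-\pi_B\|_{\TV}&\le C(qt)^c,\label{stay}\\
\E\sum_{B\in\Pi_q}\pi(B)\sum_{x,y}\pi_B(x)\pi_B(y)D_{q'}(x,y)&\le C(q'/q)^c.\label{forget}
\end{align}
\end{corollary}

So the local equilibria proposed in \cite{ACGM} work at every scale on these networks, with mass-weighted errors that depend only on ratios of time scales.

The second corollary identifies what the affinity $U_q$ measures. Up to a constant change of time scale and a small exceptional set of vertices, it is the diffusion distance.

\begin{corollary}\label{diffusion}{\bf (LEP-potential and diffusion distance)}
On a $\cK_h$-minor-free network, for all $q,Q>0$ there is $\delta:V\to[0,1]$ with $\sum_x\pi(x)\delta(x)\le C(q/Q)^c$ such that
\[
D_q(x,y)\le U_q(x,y)\le D_Q(x,y)+\delta(x)+\delta(y)\qquad\text{for all }x,y\in V.
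\]
\end{corollary}

For community detection, only the communities need to exclude a minor. Their number, their sizes and the links between them are arbitrary.

\begin{corollary}\label{detect}{\bf (Detectability)}
Let the vertex set of a network be partitioned into communities, and let $A(x)$ be the community of $x$. Suppose that each community induces a connected $\cK_h$-minor-free network whose walk has spectral gap at least $\lambda>0$. Let
\[
\gamma=\frac1M\sum_{x}\sum_{y\notin A(x)}w(x,y)
\]
be the mean rate of jumps between communities. Then, for all $q>0$,
\[
\E\sum_x\pi(x)\,\big\|\pi_{B_q(x)}-\pi_{A(x)}\big\|_{\TV}\le2C\Big(\frac q\lambda\Big)^c+\frac{3\gamma}q .
\]
\end{corollary}

A single sample of $\Pi_q$ therefore recovers the communities throughout the window $\gamma\ll q\ll\lambda$. In the dense model of \cite{AGMQ}, with communities of size $n$, the gap is $\lambda=n$ but the window closes already at $q\approx\sqrt n$. With a single community, the corollary says that one block carries almost all of the mass once $q$ is small compared with the spectral gap.

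The last consequence concerns the walk alone.

\begin{corollary}\label{intersect}{\bf (Self-intersections on all time scales)}
Let $(X_u)_{u\in\mathbb R}$ be the stationary walk on a $\cK_h$-minor-free network. For all $s,t>0$,
\[
\P\big(X[-s,0]\cap X[t,t+s]=\emptyset\big)\le3C\,(t/s)^c .
\]
\end{corollary}

\section{Proof of Theorem~\ref{edge}: neighbouring vertices}\label{proofedge}

\subsection*{Revealing the forest}
Attach to the edges of $F_q$ independent exponential clocks of rate $1$, and let $\omega_s$ be the set of edges whose clock has rung by time $s$. We call the components of $(V,\omega_s)$ \emph{clusters}. For distinct clusters $B,B'$, let $w(B,B')$ be the total conductance between them, and put
\[
d_s(B)=\sum_{B'\neq B}w(B,B'),\qquad W_s=\frac12\sum_Bd_s(B),\qquad Y(s)=\E W_s .
\]
Then $Y(0)=W$ and $Y(\infty)=\sum_ew_eU_q(e)$. The latter is positive, because $F_q$ is empty with positive probability.

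For forests $\omega\subset F$,
\[
\P(F_q=F,\ \omega_s=\omega)\ \propto\ (1-e^{-s})^{|\omega|}\prod_{e\in\omega}w_e\prod_{e\in F\setminus\omega}e^{-s}w_e\prod_{B\in\Pi(F)}qm(B).
\]
Hence, given $\omega_s$, the unrevealed edges of $F_q$ project to the forest \eqref{law} of a network $H_s$. Its vertices are the clusters, with masses $m(B)$ and conductances $e^{-s}w(B,B')$. Clusters are connected, so $H_s$ is $\cK_h$-minor-free.

The effective resistance between two vertices is at least the inverse of the total conductance at either of them. Applying \eqref{kirch} to $H_s$, we get
\begin{equation}\label{merge}
\P\big(F_q\text{ has an edge between }B\text{ and }B'\mid\omega_s\big)\ge\frac{w(B,B')}{d_s(B)+e^sq\,m(B)} .
\end{equation}
If there is such an edge, it is unique. Its clock rings at rate $1$, and $W_s$ then decreases by $w(B,B')$.

\subsection*{A differential inequality}
Every subgraph of the graph of $H_s$ has at most $\rho$ times as many edges as vertices. By Hall's theorem, its edges can be oriented so that all out-degrees are at most $\rho$. We apply \eqref{merge} with $B$ the tail of each oriented edge $B\to B'$. The Cauchy--Schwarz inequality gives
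\[
-Y'(s)\ge\E\sum_{B\to B'}\frac{w(B,B')^2}{d_s(B)+e^sq\,m(B)}\ge\E\,\frac{W_s^2}{\rho\,(2W_s+e^sqM)} .
\]
The function $y\mapsto y^2/(2y+e^sqM)$ is convex on $[0,\infty)$, so
\begin{equation}\label{ode}
-Y'\ge\frac{Y^2}{\rho\,(2Y+e^sqM)} .
\end{equation}
Consider
\[
\Xi(s)=e^{-s}Y(s)^{-2\rho}+\frac{\rho\,qM}{2\rho+1}\,Y(s)^{-2\rho-1}.
\]
By \eqref{ode},
\[
\Xi'=-e^{-s}Y^{-2\rho}-Y'\,\rho\,e^{-s}Y^{-2\rho-2}\,(2Y+e^sqM)\ge0 .
\]
Therefore
\[
\frac{qM}2\,Y(\infty)^{-2\rho-1}\ge\Xi(\infty)\ge\Xi(0)\ge W^{-2\rho}.
\]
This says that $(Y(\infty)/W)^{2\rho+1}\le1/J$, which is the first bound in \eqref{edgebound}.

\subsection*{The length of the loop-erased path}
Give a rooted forest the weight $\prod_ew_e\prod_{r\text{ root}}qm(r)$. Take a rooted forest, a vertex $x$, and an edge crossed from $u$ to $v$ by the path from $x$ to its root. Delete this edge and make $x$ the root of the detached tree. This is a bijection onto the rooted forests with a marked ordered pair of neighbours $(u,v)$ lying in different trees. It multiplies the weight by $qm(x)/w(u,v)$. Summing over both sides,
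\[
\sum_xqm(x)\,\E|\Gamma_x|=\sum_{u,v}w(u,v)U_q(u,v)=2Y(\infty).
\]
Thus $\sum_x\pi(x)\E|\Gamma_x|=J\,Y(\infty)/W$, and the second bound follows from the first. \qed

\section{Proof of Theorem~\ref{main}: all time scales}\label{proofmain}

By \eqref{equiv} it is enough to bound $\hPhi(q,Q)$. The relevant parameter is
\[
T=\frac{W}{QM},
\]
which is half the mean number of jumps before $\tau_Q$. For $T\le1$, Theorem~\ref{edge} suffices. We reduce to this case by weakening and contracting edges. Lemma~\ref{variation} shows that the cost of doing so at an edge $e$ is governed by $U_q(e)D_Q(e)^2$. On average, $D_Q(e)^2$ is at most of order $T^{-1}\log^2T$, by Lemma~\ref{gradient}. This alone would not be integrable in $T$, but Theorem~\ref{edge} supplies an extra factor $(q/Q)^cT^{-c}$.

\subsection{A diffusive gradient estimate}

\begin{lemma}\label{gradient}{\bf (Diffusion distance between neighbours)}
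If $H$ is $\cK_h$-minor-free and $T=W/(QM)\ge1$, then
\[
\frac1W\sum_ew_eD_Q(e)^2\le170\,h\,\frac{\log^2(2T)}T .
\]
\end{lemma}

We use the following result of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz \cite{HOQRS}. Given a linear order on the vertices of a graph and an integer $r\geq1$, let $\cR(x)$ be the set of vertices $z$ for which there is a path from $x$ to $z$, of length at most $r$, whose least vertex is $z$. \emph{If the graph is $\cK_h$-minor-free with $h\ge4$, the order can be chosen so that, for all $x$,}
\begin{equation}\label{wcol}
|\cR(x)|\le\binom{r+h-2}{h-2}(h-3)(2r+1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{gradient}]
Put $S=T+1\ge2$ and $r=\lceil S^2\rceil$, and fix an order as in \eqref{wcol}. The right-hand side of \eqref{wcol} is at most $(r+1)^{2h}$, and $r+1\le S^3$. So $|\cR(x)|\le S^{6h}$.

\smallskip\noindent\emph{Step 1: more killing.}
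Let $\kappa=Qm+d/T$, so that $\kappa(V)=3QM$. Consider the discrete chain which from $x$ moves to $y$ with probability $w(x,y)/(d(x)+\kappa(x))$, and otherwise dies. At each step it dies with probability at least $1/S$. The law of its last position is $K=(L+\kappa)^{-1}\kappa$. By the resolvent identity,
\[
K_Q=K\Big[\frac{Qm}\kappa+\Big(1-\frac{Qm}\kappa\Big)K_Q\Big],
\]
and the matrix in brackets is stochastic. Hence $D_Q(a,b)\le\|K(a,\cdot)-K(b,\cdot)\|_{\TV}$.

\smallskip\noindent\emph{Step 2: the least visited vertex.}
Let $Z$ be the least vertex visited by this chain, and set
\[
u_z(x)=\P_x(Z=z),\qquad f_z(x)=\P_x(Z\ge z).
\]
By the Markov property at the first visit to $z$, the conditional law of the last position given $Z=z$ does not depend on the starting point. So the distance in Step 1 is at most the total variation distance between the laws of $Z$ under $\P_a$ and $\P_b$. If the chain from $a$ makes at most $r$ moves, then $Z\in\cR(a)$. It makes more with probability at most $e^{-r/S}\le1/S$. Therefore
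\begin{equation}\label{tvZ}
D_Q(a,b)\le\sum_{z\in\cR(a)}\big(u_z(a)-u_z(b)\big)_++\frac1S .
\end{equation}
Both $u_z$ and $f_z$ vanish on $\{x<z\}$. Conditioning on the first step gives
\begin{equation}\label{harm}
(L+\kappa)f_z=\kappa\quad\text{and}\quad(L+\kappa)u_z\ge0\qquad\text{on }\{x\ge z\}.
\end{equation}
Indeed, $(L+\kappa)u_z(x)=0$ for $x>z$. At $x=z$ the inequality follows from $u_z(z)=f_z(z)$ and $u_z\le f_z$.

\smallskip\noindent\emph{Step 3: an entropy inequality.}
Let $\eta=S^{-6h-1}$ and, for $u\in[0,1]$,
\[
\varphi(u)=\int_0^u\log\frac{1+\eta}{v+\eta}\,dv .
\]
This function is increasing and concave, with $\varphi''(u)=-1/(u+\eta)$ and $\varphi'(0)\le7h\log S$. For $u,v\in[0,1]$ it satisfies
\[
\varphi(u)-\varphi(v)\ge\varphi'(u)(u-v)+\frac{(u-v)_+^2}{2(u+\eta)},\qquad\varphi'(u)\,u\le\varphi(u)\le\varphi'(0)\,u .
\]
Together with \eqref{harm}, this gives, for $a\ge z$,
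\[
(L+\kappa)(\varphi\circ u_z)(a)\ge\sum_bw(a,b)\,\frac{(u_z(a)-u_z(b))_+^2}{2(u_z(a)+\eta)} .
\]
Multiply by $f_z(a)$ and sum over $a$. The matrix $L+\kappa$ is symmetric and $\varphi\circ u_z$ vanishes on $\{x<z\}$. So, by \eqref{harm}, the left-hand side becomes
\[
\langle(L+\kappa)f_z,\varphi\circ u_z\rangle=\sum_x\kappa(x)\varphi(u_z(x))\le\varphi'(0)\sum_x\kappa(x)u_z(x).
\]
Now sum over $z$, using $\sum_zu_z(x)=1$. With
\[
\mathcal I(a,b):=\sum_zf_z(a)\,\frac{(u_z(a)-u_z(b))_+^2}{u_z(a)+\eta},
\]
we obtain
\begin{equation}\label{fisher}
\sum_{a,b}w(a,b)\,\mathcal I(a,b)\le2\varphi'(0)\,\kappa(V)\le42\,h\,QM\log S .
\end{equation}

\smallskip\noindent\emph{Step 4: removing the weights $f_z$.}
Fix $a$. As $z$ decreases from $a$, the numbers $f_z(a)$ increase from $f_a(a)=u_a(a)\ge1/S$ up to $1$, with increments $u_z(a)$. Hence
\[
\sum_{z\le a}\frac{u_z(a)}{f_z(a)}\le1+\log S .
\]
Every $z\in\cR(a)$ satisfies $z\le a$, so
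\[
\sum_{z\in\cR(a)}\frac{u_z(a)+\eta}{f_z(a)}\le1+\log S+S^{6h}\,\eta\,S\le4\log S .
\]
By \eqref{tvZ} and the Cauchy--Schwarz inequality,
\[
D_Q(a,b)^2\le8\log S\cdot\mathcal I(a,b)+2S^{-2}.
\]
Summing with \eqref{fisher}, and using $W=T\,QM$ and $2\le S\le2T$, we conclude that
\[
\sum_ew_eD_Q(e)^2\le168\,h\,QM\log^2S+\frac{2W}{S^2}\le170\,h\,QM\log^2(2T).\qedhere
\]
\end{proof}

\subsection{Varying one conductance}
The two lemmas of this subsection hold on every network. The first says that putting an edge in the forest can only raise the probability of a partition that does not cut it.

\begin{lemma}\label{domination}{\bf (Conditioning on an edge)}
Let $e=ab$ be an edge, and let $\Pi$ be a partition with $a$ and $b$ in the same block. Then
\[
\P(\Pi_q=\Pi\mid e\in F_q)\ge\P(\Pi_q=\Pi).
\]
\end{lemma}

\begin{proof}
We may assume that $\P(\Pi_q=\Pi)>0$. Let $B$ be the block containing $a$ and $b$. Given $\Pi_q=\Pi$, the tree on $B$ is the weighted random spanning tree of the network induced on $B$. It contains $e$ with probability $w_eR_B(e)$, where $R_B$ is the effective resistance in that network. The induced network is a subnetwork of the extended one, so $R_B(e)\ge R_q(e)$ by Rayleigh monotonicity. By \eqref{kirch},
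\[
\P(e\in F_q\mid\Pi_q=\Pi)\ge\P(e\in F_q),
\]
and Bayes' rule gives the claim.
\end{proof}

Fix $q\le Q$, and write
\[
\Psi(H)=QM\,\hPhi(q,Q)
\]
for the unnormalized escape probability of the network $H$. For fixed $V$ and $m$, this is a rational function of the conductances, and its denominator does not vanish when they are non-negative.

\begin{lemma}\label{variation}{\bf (Weakening versus contracting)}
For every edge $e$ of $H$,
\[
\frac{\partial\Psi}{\partial w_e}(H)\le R_q(e)\big[\Psi(H/e)-\Psi(H)\big]+2\,U_q(e)D_Q(e)^2 .
\]
\end{lemma}

\begin{proof}
Let $e=ab$. For a partition $\Pi$ of $V$, set
\[
\psi_H(\Pi)=QM-\sum_{B\in\Pi}\langle Qm\ind_B,\,G_Q\,Qm\ind_B\rangle .
\]
By \eqref{quad}, $\Psi(H)=\E\,\psi_H(\Pi_q)$. Put $g=G_Q\chi_e$ and
\[
\theta(\Pi)=\sum_{B\in\Pi}\langle Qm\ind_B,g\rangle^2=\sum_{B\in\Pi}\big(K_Q(a,B)-K_Q(b,B)\big)^2 .
\]
The positive differences in the last sum add up to at most $D_Q(e)$, and so do the absolute values of the negative ones. Hence
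\begin{equation}\label{theta}
0\le\theta(\Pi)\le2D_Q(e)^2 .
\end{equation}

We have $\partial G_Q/\partial w_e=-gg^{\mathsf T}$. Moreover, the Green function of $H/e$, lifted to $V$, is $G_Q-gg^{\mathsf T}/R_Q(e)$. To see this, apply the latter matrix to a function $f$. The result $u$ satisfies $u(a)=u(b)$, and $(L+Qm)u-f$ is a multiple of $\chi_e$. Adding the equations at $a$ and $b$ gives the equation on $H/e$. It follows that
\begin{equation}\label{twoids}
\frac{\partial\psi_H}{\partial w_e}(\Pi)=\theta(\Pi),\qquad\psi_{H/e}(\Pi)=\psi_H(\Pi)+\frac{\theta(\Pi)}{R_Q(e)},
\end{equation}
where the second identity is for partitions that do not separate $a$ from $b$.

Write $\E^e$ for expectation conditional on $e\in F_q$. By \eqref{law} and \eqref{kirch}, for any fixed function $\phi$ of the partition,
\[
\frac{\partial}{\partial w_e}\E\,\phi(\Pi_q)=\frac1{w_e}\operatorname{Cov}\big(\phi(\Pi_q),\ind_{e\in F_q}\big)=R_q(e)\big[\E^e\phi(\Pi_q)-\E\,\phi(\Pi_q)\big].
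\]
Under $\E^e$ the partition is the LEP of $H/e$. So \eqref{twoids} gives $\E^e\psi_H(\Pi_q)=\Psi(H/e)-\E^e\theta(\Pi_q)/R_Q(e)$. The product rule now yields the identity
\[
\frac{\partial\Psi}{\partial w_e}(H)=R_q(e)\big[\Psi(H/e)-\Psi(H)\big]+\E\,\theta(\Pi_q)-\frac{R_q(e)}{R_Q(e)}\,\E^e\theta(\Pi_q).
\]
Since $q\le Q$, we have $R_q(e)\ge R_Q(e)$. Since $\theta\ge0$, Lemma~\ref{domination} gives
\[
\E^e\theta(\Pi_q)\ge\E\big[\theta(\Pi_q);\,B_q(a)=B_q(b)\big].
\]
The last two terms of the identity therefore add up to at most $\E[\theta(\Pi_q);\,B_q(a)\ne B_q(b)]$. By \eqref{theta}, this is at most $2U_q(e)D_Q(e)^2$.
\end{proof}

\subsection{Conclusion by a maximum principle}
Fix $q\le Q$ and $M$, and let $A=170h$. For $W\ge0$ and $T=W/(QM)$, define
\[
\Theta(W)=QM\Big(\frac qQ\Big)^c\bigg[2+3A\int_1^{\max\{1,T\}}\frac{\log^2(2s)}{s^{1+c}}\,ds\bigg].
\]
This is a continuous, non-decreasing function of $W$. We claim that every $\cK_h$-minor-free network of total mass $M$ satisfies
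\begin{equation}\label{claim}
\Psi(H)\le\Theta(W).
\end{equation}

\subsection*{Few jumps}
Suppose first that $T\le1$. As quadratic forms on $\ell^2(\pi)$ we have $Q(I-K_Q)\le-\cL$. So \eqref{quad} and Theorem~\ref{edge} give
\[
\Psi(H)\le\E\sum_{B\in\Pi_q}\langle\ind_B,L\ind_B\rangle=2\sum_ew_eU_q(e)\le2(qM)^cW^{1-c}\le2QM\Big(\frac qQ\Big)^c=\Theta(W).
\]

\subsection*{Many jumps}
Suppose that \eqref{claim} fails, and choose a counterexample $(V,w^0,m)$ with as few vertices as possible. Maximize the continuous function $\Psi-\Theta(W)$ over the compact set of conductances $0\le w\le w^0$. Let $H=(V,w,m)$ be a maximizer. It is $\cK_h$-minor-free and $\Psi(H)>\Theta(W)$, so $T>1$ by the previous case.

Let $e$ be any edge of $H$. Since $w_e>0$ can be decreased, maximality gives
\[
\frac{\partial\Psi}{\partial w_e}(H)\ge\Theta'(W).
\]
The network $H/e$ is $\cK_h$-minor-free and has mass $M$. It has fewer vertices than $H$, and total conductance at most $W$. Hence
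\[
\Psi(H/e)\le\Theta(W)<\Psi(H).
\]
Lemma~\ref{variation} now shows that, for every edge $e$ of $H$,
\begin{equation}\label{lower}
2\,U_q(e)D_Q(e)^2\ge\Theta'(W)=3A\Big(\frac qQ\Big)^c\,\frac{\log^2(2T)}{T^{1+c}} .
\end{equation}
On the other hand, the Cauchy--Schwarz inequality, Theorem~\ref{edge} and Lemma~\ref{gradient} give
\begin{align*}
\min_eU_q(e)D_Q(e)^2&\le\Big(\frac1W\sum_ew_eU_q(e)^{1/2}D_Q(e)\Big)^2\\
&\le\Big(\frac1W\sum_ew_eU_q(e)\Big)\Big(\frac1W\sum_ew_eD_Q(e)^2\Big)
\le\Big(\frac q{QT}\Big)^c\,A\,\frac{\log^2(2T)}T .
\end{align*}
This contradicts \eqref{lower}, and \eqref{claim} is proved.

\subsection*{End of the proof}
Dividing \eqref{claim} by $QM$, we get
\[
\hPhi(q,Q)\le C_0\Big(\frac qQ\Big)^c,\qquad C_0:=2+510\,h\int_1^\infty\frac{\log^2(2s)}{s^{1+c}}\,ds<\infty .
\]
For $q>Q$ the same bound is trivial. By \eqref{equiv}, Theorem~\ref{main} holds with $C=2C_0$. \qed

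\section{Proofs of the converse and of the corollaries}\label{proofrest}

\subsection{Proof of Theorem~\ref{converse}}
Consider first $\cK_n$ with unit conductances and masses, and take $q=n^{2/3}$ and $Q=n^{5/6}$. By \cite[Thm.~1]{AGMQ}, for $x\ne y$,
\[
U_q(x,y)=\E\prod_{k=2}^{\sigma}\Big(1-\frac kn\Big),
\]
where $\sigma\ge1$ is geometric with success parameter $q/(q+n)$. Thus $U_q(x,y)\ge1-\E[\sigma^2]/n=1-O(n^{-1/3})$. Also $K_Q(x,x)=(Q+1)/(Q+n)\to0$. Hence $\hPhi(q,Q)\to1$ while $q/Q\to0$. Fix $n$ so large that $q/Q\le\delta$ and $\hPhi(q,Q)>1-\delta$.

Take a graph in $\mathcal G$ with a $\cK_n$ minor. It is connected, so its vertex set can be partitioned into connected, pairwise adjacent sets $V_1,\dots,V_n$. Choose masses with $m(V_i)=1$ for all $i$. For $i\ne j$, give the edges between $V_i$ and $V_j$ positive conductances that sum to $1$. Give conductance $\Lambda$ to all edges inside the sets $V_i$.

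As $\Lambda\to\infty$, the law \eqref{law} concentrates on the forests that contain a spanning tree of every $V_i$. So $\Pi_q$ and $\Pi_Q$ converge in law to the LEPs of $\cK_n$, lifted to $V$. By \eqref{root}, $\hPhi(q,Q)$ is a continuous function of these two laws, and it converges to its value on $\cK_n$. For large $\Lambda$ and $t=1/Q$, \eqref{equiv} gives $\Phi(q,t)\ge\hPhi(q,Q)>1-\delta$. \qed

\subsection{Proof of Corollary~\ref{diffusion}}
The roots of $x$ and $y$ in $F_q$ have laws $K_q(x,\cdot)$ and $K_q(y,\cdot)$, and they coincide when $B_q(x)=B_q(y)$. This gives $D_q\le U_q$.

Let $\delta(x)=\sum_zK_Q(x,z)U_q(x,z)$. By \eqref{equiv} and Theorem~\ref{main},
\[
\sum_x\pi(x)\delta(x)=\hPhi(q,Q)\le C(q/Q)^c .
\]
Couple $z\sim K_Q(x,\cdot)$ and $z'\sim K_Q(y,\cdot)$ so that they differ with probability $D_Q(x,y)$. The upper bound follows by taking expectations in
\[
U_q(x,y)\le U_q(x,z)+\ind_{z\ne z'}+U_q(z',y).\eqno\qed
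\]

\subsection{Proof of Corollary~\ref{local}}
By stationarity, $\pi_BP_t\le\pi/\pi(B)$ pointwise. So $\pi_BP_t\le\pi_B$ on $B$, and
\[
\|\pi_BP_t-\pi_B\|_{\TV}=\pi_BP_t(V\setminus B).
\]
The left-hand side of \eqref{stay} is therefore exactly $\Phi(q,t)$.

By \eqref{root}, the left-hand side of \eqref{forget} equals $\sum_{x,y}\pi(x)K_q(x,y)D_{q'}(x,y)$. Since $D_{q'}\le U_{q'}$, it is at most $\hPhi(q',q)\le C(q'/q)^c$. \qed

\subsection{Proof of Corollary~\ref{detect}}
For non-empty $A,B\subset V$ we have
\[
\|\pi_A-\pi_B\|_{\TV}=\max\{\pi_A(V\setminus B),\,\pi_B(V\setminus A)\}.
\]
Bounding the maximum by the sum and using \eqref{root}, we see that the quantity to estimate is at most
\begin{equation}\label{twoterms}
\sum_{x,y}\pi(x)\pi_{A(x)}(y)U_q(x,y)+\sum_x\pi(x)K_q\big(x,V\setminus A(x)\big).
\end{equation}
The stationary walk makes on average $\gamma/q$ jumps between communities before $\tau_q$. So the second term is at most $\gamma/q$.

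Let $H^0$ be the network obtained by deleting all edges between communities, and mark its quantities with a superscript $0$. It is $\cK_h$-minor-free. Walks on $H$ and $H^0$ can be coupled to agree until the first jump between communities. In the first term of \eqref{twoterms}, both $x$ and $y$ have law $\pi$. By \eqref{avoid}, replacing $U_q$ with $U^0_q$ in that term changes it by at most $2\gamma/q$.

Finally, the kernel $\mathcal P(x,y)=\pi_{A(x)}(y)$ is the orthogonal projection onto the null space of $\cL^0$. All non-zero eigenvalues of $-\cL^0$ are at least $\lambda$, so $I-\mathcal P\le2(I-K^0_\lambda)$ as quadratic forms. By \eqref{quad} and Theorem~\ref{main},
\[
\sum_{x,y}\pi(x)\pi_{A(x)}(y)U^0_q(x,y)\le2\,\hPhi^0(q,\lambda)\le2C(q/\lambda)^c .
\]
Adding the three bounds proves the corollary. \qed

\subsection{Proof of Corollary~\ref{intersect}}
Given $(X_0,X_t)$, the processes $(X_{-u})_{u\ge0}$ and $(X_{t+u})_{u\ge0}$ are independent walks started at $X_0$ and $X_t$, by reversibility. Use them as the two walks in \eqref{avoid}, with $q=1/s$. The event in \eqref{avoid} occurs whenever $X[-s,0]\cap X[t,t+s]=\emptyset$ and both killing times are at most $s$. Therefore
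\[
(1-e^{-1})^2\,\P\big(X[-s,0]\cap X[t,t+s]=\emptyset\big)\le\Phi(1/s,t)\le C(t/s)^c .
\]
Since $(1-e^{-1})^{-2}<3$, the claim follows. \qed

\end{document}
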